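\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\E{{\mathbb E}}
\def\bA{{\mathbb A}}

\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}

\def\D{{\Delta}}
\def\G{{\Gamma}}

\def\Xbar{{\overline{X}}}
\def\Vbar{{\overline{\cV}}}
\def\Ebar{{\overline{\cE}}}

\def\MHS{{\mathsf{MHS}}}
\def\bdot{{\bullet}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\cone{\operatorname{cone}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

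\begin{document}

\title[Extensions of Variations and Deligne--Beilinson Cohomology]
{Extensions of Admissible Variations and Deligne--Beilinson Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a short and direct proof of the main theorem of
Hain's paper \cite{hain:db}. Let $\F$ be a subfield of $\R$, and write $\MHS(X)$
for the category of admissible variations of $\F$-mixed Hodge structure (MHS)
over $X$.

\begin{bigtheorem}[Hain]
\label{thm:main}
Let $X$ be a quasi-projective manifold. For every $\V$ in $\MHS(X)$ there is a
natural homomorphism
$$
\theta : \Ext^\bdot_{\MHS(X)}(\F,\V) \to H^\bdot_\cD(X,\V)
$$
from Yoneda extensions to Deligne--Beilinson cohomology. It respects products,
is bijective in degrees $0$ and $1$, and is injective in degree $2$. When $X$ is
an affine curve, it is bijective in every degree.
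\end{bigtheorem}

Hain's argument extends his work with Carlson \cite{carlson-hain} on unipotent
variations. It passes through the relative completions of $\pi_1(X,x)$, their
MHS \cite{hain:malcev}, and a theory of Deligne--Beilinson cohomology for affine
groups. It also relies on an equivalence between admissible variations and Hodge
representations of these completions \cite[Thm.~5.1]{hain:db}, the proof of
which is deferred to another paper. We use none of these. Instead we deduce the
theorem by elementary homological algebra from the following statement.

\begin{bigtheorem}
\label{thm:efface}
Every $\V$ in $\MHS(X)$ has an embedding $\V\hookrightarrow\E$ in $\MHS(X)$ for
which $H^1(X,\V)\to H^1(X,\E)$ is zero.
\end{bigtheorem}

This statement is not new. For $\F=\Q$ it is contained in the work of D'Addezio
and Esnault on universal extensions \cite[Lem.~4.3 and proof of
Thm.~4.4]{daddezio-esnault}, which is the earlier work closest to ours; see also
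Jacobsen \cite{jacobsen}. They obtain $\E$ as a mixed Hodge module, from a
spectral sequence for the direct image to a point. They then invoke Saito's
theorem \cite[Thm.~3.27]{saito:mhm}, which identifies smooth mixed Hodge modules
with admissible variations.

Here the extension is written down by hand. Suppose that $\V$ has negative
weights and that $\alpha\in H^1(X,\V)$ is a Hodge class. Since $\alpha$ is
defined over $\F$, it gives an extension of local systems. Since it lies in
$F^0$, this extension has a Hodge filtration that behaves well at infinity.
Since it lies in $W_0$, the relative weight filtrations exist. These three steps
are carried out in Section~\ref{sec:hodge}. Arbitrary weights are dealt with in
Section~\ref{sec:efface} by tensoring with constant variations, and
Theorem~\ref{thm:main} follows in Section~\ref{sec:comparison}.

Like the earlier proofs, this one takes as given the functorial mixed Hodge
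complex of an admissible variation, due to Zucker \cite{zucker} and
Steenbrink--Zucker \cite{steenbrink-zucker} for curves and to Saito
\cite{saito:adm,saito:mhm,saito:mhc} in general. That construction is deep, but
without it the target of $\theta$ is not defined. The properties we use are
listed in Section~\ref{sec:review}. None of them asserts the existence of an
extension of variations.

Several ideas are borrowed. Effacement goes back to Grothendieck
\cite{grothendieck}, and Lemma~\ref{lem:shift} is its standard application to
Yoneda extensions (cf.\ \cite[\S3.1]{bbd}). Beilinson \cite{beilinson:perverse}
used universal extensions to efface the cohomology of affine curves. Viewing the
identity of $H^1(X,\V)$ as a Hodge class is taken from \cite{daddezio-esnault}.
Proposition~\ref{prop:hodge} is a version of Zucker's theorem on normal
functions \cite{zucker:normal,zucker}, and the linear algebra that ends its
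proof is an easy case of the criterion in \cite[\S2]{steenbrink-zucker} for the
existence of a relative weight filtration.

\section{Conventions}
\label{sec:conventions}

Throughout, $X$ is a smooth quasi-projective complex variety, which we may
assume to be connected. We write $X=\Xbar-D$, with $\Xbar$ smooth and projective
and $D$ a simple normal crossing divisor. Sheaves are taken in the analytic
topology. The unit disk is $\D$ and the punctured disk is $\D^\ast$.

A MHS and the corresponding constant variation are denoted by the same symbol,
and $\F$ stands for $\F(0)$. The {\em Hodge classes} of a MHS $A$ are the
elements of
$$
\G A := \Hom_\MHS(\F,A) = W_0A_\F\cap F^0A_\C.
$$

The graded quotients of an admissible variation are required to be polarizable.
This can be understood in two ways, and the category $\MHS$ has to be chosen to
match.
\begin{enumerate}
\item[(a)] Polarizations are real bilinear forms, and $\MHS$ consists of all
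$\F$-MHS. This is the convention that fits the definition of Deligne--Beilinson
cohomology in \cite[\S7]{hain:db}.
\item[(b)] Polarizations are defined over $\F$, and $\MHS$ consists of the
graded polarizable $\F$-MHS. This is the convention of \cite{saito:mhm}.
\end{enumerate}
The two agree when $\F=\R$. Our proof is the same for both, and the reader may
fix either one.\footnote{They cannot be mixed. Let $X=\bA^1$, and let $A$ be a
polarizable $\Q$-Hodge structure of weight $0$ with $A^{-1,1}\neq0$. Every
extension of $\Q$ by $A$ splits under convention (b), while under convention (a)
one has $H^1_\cD(X,A)=A_\C/(F^0A_\C+A_\Q)\neq0$.}

\section{Variations of MHS and their Cohomology}
\label{sec:review}

This section records the definitions and standard facts on which the proof
depends.

\subsection{Admissibility}
\label{sec:adm}

Let $\V$ be an $\F$-local system over $X$ with quasi-unipotent local monodromy.
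Set $\cV=\V\otimes\cO_X$. Denote by $\Vbar$ its canonical extension to $\Xbar$,
whose residues have eigenvalues in $[0,1)$. The functor $\V\mapsto\Vbar$ is
exact, and the hypercohomology of $\Omega^\bdot_\Xbar(\log D)\otimes\Vbar$ is
naturally isomorphic to $H^\bdot(X,\V_\C)$, by \cite[II, \S\S5--6]{deligne}.

A {\em test disk} for $\V$ is a holomorphic map $f:\D\to\Xbar$ such that
$f(\D^\ast)\subset X$ and the monodromy $T$ of $f^\ast\V$ is unipotent. Local
sections of $\Vbar$ pull back along $f$ to sections of the canonical extension
of $f^\ast\V$. Indeed, since the residues have non-negative eigenvalues, the
coordinates of such a section in a multivalued flat frame grow at most like a
power of the logarithm. For unipotent monodromy, this growth condition
characterizes the canonical extension.

A graded polarizable variation of MHS $\V$ with quasi-unipotent local monodromy
is {\em admissible} \cite{steenbrink-zucker,kashiwara} if the following hold for
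every test disk $f$.
\begin{enumerate}
\item[(A1)] The Hodge filtration extends to the canonical extension of
$f^\ast\V$ in such a way that all $\Gr_F^p\Gr^W_k$ are locally free.
\item[(A2)] The endomorphism $N=\log T$ of a fiber $V$ of $f^\ast\V$ has a
relative weight filtration. This is a filtration $M_\bdot$ of $V$ with
$NM_k\subset M_{k-2}$ that induces on each $\Gr^W_mV$ the monodromy filtration
of $N$ centered at $m$.
\end{enumerate}
The category $\MHS(X)$ is abelian, and exactness can be checked on the
underlying local systems. It is closed under tensor products and contains the
constant variations and the $W_k\V$. Pullback preserves admissibility. For these
facts see \cite{kashiwara}.

\subsection{Hodge theory}

For $\V$ in $\MHS(X)$, the logarithmic de~Rham complex underlies a mixed Hodge
complex $K^\bdot(\V)$, which makes each $H^j(X,\V)$ an object of $\MHS$. See
\cite[\S4]{steenbrink-zucker} and \cite{saito:adm,saito:mhm,saito:mhc}, or the
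exposition in \cite{brosnan-elzein}.\footnote{The weight filtration of the
complex is built from $W_\bdot\V$ and the local monodromy, so it is defined over
$\F$ under either convention. The axioms of a mixed Hodge complex, and the
properties (H1)--(H4), can be checked after extending scalars to $\R$.} We need
two general properties of this MHS.
\begin{enumerate}
\item[(H1)] It is functorial in $X$ and $\V$, and connecting homomorphisms are
morphisms of MHS. For $A$ in $\MHS$, one has
$H^j(X,\V\otimes A)=H^j(X,\V)\otimes A$ as MHS. The inclusion of the constant
variation $H^0(X,\V)$ into $\V$ is a morphism (the theorem of the fixed part).
\item[(H2)] If $\V$ has weights $\ge0$, then $H^j(X,\V)$ has weights $\ge j$.
\end{enumerate}
We also need two facts that are read off from the definitions of its
filtrations.
\begin{enumerate}
\item[(H3)] $F^0H^1(X,\V_\C)$ is the image of the first hypercohomology of the
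subcomplex
$$
F^0\Vbar \to \Omega^1_\Xbar(\log D)\otimes F^{-1}\Vbar \to
\Omega^2_\Xbar(\log D)\otimes F^{-2}\Vbar \to \cdots.
$$
Here $F^p\Vbar$ is the coherent sheaf of sections of $\Vbar$ that lie in
$F^p\cV$ over $X$.
\item[(H4)] Suppose that $X$ is a curve and that $\V$ has unipotent local
monodromy. At each puncture, the restriction map
$$
H^1(X,\V)\to H^1(\D^\ast,\V)=V/NV
$$
takes $W_0H^1(X,\V)$ into $(M_{-2}V+NV)/NV$.
\end{enumerate}
To see (H4), recall that the restriction map is given, up to a factor of
$2\pi i$, by the residue. By the definition of the weight filtration in
\cite[\S4]{steenbrink-zucker}, a class in $W_0H^1(X,\V)$ is represented by a
cocycle whose residue lies in $NW_{-1}V+(M_{-2}V\cap W_{-2}V)$.

\subsection{Deligne--Beilinson cohomology}

Give $K^\bdot=K^\bdot(\V)$ the shifted weight filtration $\mathrm{Dec}\,W$. By
\cite{beilinson:hodge}, it then defines an object of $D^b(\MHS)$, and
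$$
H^j_\cD(X,\V)=\Hom_{D^b(\MHS)}(\F,K^\bdot[j]).
$$
Under convention (a), this is the cohomology of
$$
\cone\big(F^0W_0K^\bdot_\C\oplus W_0K^\bdot_\F\to W_0K^\bdot_\C\big)[-1],
$$
which is the definition used in \cite{hain:db}. Only its formal properties will
matter.
\begin{enumerate}
\item[(D1)] There is an exact sequence, natural in $\V$,
$$
0\to\Ext^1_\MHS\big(\F,H^{j-1}(X,\V)\big)\to H^j_\cD(X,\V)\to\G H^j(X,\V)\to0.
$$
\item[(D2)] A short exact sequence in $\MHS(X)$ gives a natural long exact
sequence of the groups $H^\bdot_\cD$. We denote its connecting map by $\delta$.
\item[(D3)] The product
$H^m_\cD(X,\V_1)\otimes H^n_\cD(X,\V_2)\to H^{m+n}_\cD(X,\V_1\otimes\V_2)$ is
natural, has unit $1\in H^0_\cD(X,\F)$, and satisfies
$\delta(\xi\cup\eta)=(\delta\xi)\cup\eta$. The $\delta$ on the right belongs to
a short exact sequence with quotient $\V_1$, and the one on the left to its
tensor product with $\V_2$.
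\end{enumerate}
Property (D2) holds because $K^\bdot$ takes short exact sequences to
distinguished triangles. The identity in (D3) is the Leibniz rule. By (H1) and
(D1),
\begin{equation}
\label{eqn:deg0}
\Hom_{\MHS(X)}(\F,\V)=\G H^0(X,\V)=H^0_\cD(X,\V).
\end{equation}

\section{The Extension Attached to a Hodge Class}
\label{sec:hodge}

All of the geometry in the proof is contained in the following result.

\begin{proposition}
\label{prop:hodge}
If $\V$ is an object of $\MHS(X)$ with $\V=W_{-1}\V$, then every
$\alpha\in\G H^1(X,\V)$ is the class of the extension of local systems that
underlies some extension $0\to\V\to\E\to\F\to0$ in $\MHS(X)$.
\end{proposition}

\begin{proof}
Let $\E$ be the extension of $\F$-local systems whose connecting map takes $1$
to $\alpha$. Its local monodromy is quasi-unipotent. Set $W_0\E=\E$ and
$W_k\E=W_k\V$ for $k<0$.

\smallskip
\noindent{\em The Hodge filtration.}
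The sequence $0\to\Vbar\to\Ebar\to\cO_\Xbar\to0$ is exact. Cover $\Xbar$ by
Stein open sets $U_i$ and choose lifts $e_i\in\Ebar(U_i)$ of $1$. Their
\v{C}ech--de~Rham coboundary $(e_j-e_i,\nabla e_i)$ has coefficients in $\Vbar$
and represents $\alpha$. Since $\alpha\in F^0$, (H3) shows that it differs from
a cocycle in $F^0$ by the coboundary of a family of sections $v_i\in\Vbar(U_i)$.
After replacing $e_i$ by $e_i-v_i$, we have
\begin{equation}
\label{eqn:lifts}
e_j-e_i\in F^0\Vbar \quad\text{and}\quad
\nabla e_i\in\Omega^1_\Xbar(\log D)\otimes F^{-1}\Vbar.
\end{equation}
Over $U_i\cap X$, define
$$
F^p\cE=
\begin{cases}
F^p\cV & p>0,\\
F^p\cV\oplus\cO_X\, e_i & p\le0.
\end{cases}
$$
These subbundles glue by the first relation in (\ref{eqn:lifts}) and satisfy
Griffiths transversality by the second. The weight graded quotients of $\E$,
with their induced Hodge filtrations, are those of $\V$ together with
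$\Gr^W_0\E=\F$. So $\E$ is a graded polarizable variation of MHS and is an
extension of $\F$ by $\V$. It remains to verify (A1) and (A2) for a test disk
$f$. Set $P=f(0)$.

\smallskip
\noindent{\em Condition (A1).}
Shrink $\D$ so that $f(\D)$ lies in some $U_i$. By Section~\ref{sec:adm},
$f^\ast e_i$ is a section of the canonical extension of $f^\ast\E$. As it lifts
$1$, it splits this bundle into the direct sum of $\cO_\D$ and the canonical
extension of $f^\ast\V$. Over $\D^\ast$ the splitting respects $F^\bdot$ and
$W_\bdot$, by their definitions. So (A1) for $\E$ follows from (A1) for $\V$.

\smallskip
\noindent{\em Condition (A2).}
If $P\in X$, then $N=0$ and we take $M_\bdot=W_\bdot$. Suppose that $P\in D$.
The condition depends only on the free homotopy class in $X$ of the image under
$f$ of a small circle. We first realize this class on an algebraic curve.

Choose \'etale coordinates $(z_1,\dots,z_d):U\to\bA^d$ on a Zariski neighborhood
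of $P$, centered at $P$, in which $D$ is given by $z_1\cdots z_r=0$. For
$k\le r$, let $a_k$ be the order of vanishing of $z_k\circ f$ at $0$. Near $P$,
the variety $X$ is a product $(\D^\ast)^r\times\D^{d-r}$. So $f$ determines the
same free homotopy class as the arc
$$
t\mapsto(t^{a_1},\dots,t^{a_r},0,\dots,0).
$$
This formula defines a morphism $\bA^1\to\bA^d$, and the arc is the germ at
$(0,P)$ of the smooth algebraic curve $\bA^1\times_{\bA^d}U$. We may therefore
assume that $f$ is the germ at a puncture of a morphism $g:C\to X$ from a smooth
curve. Passing to a branched cover of $C$ multiplies $N$ by a positive integer,
which does not affect (A2). So we may also assume that $g^\ast\V$ has unipotent
monodromy at every puncture.

Let $V\subset E$ be the fibers of $f^\ast\V$ and $f^\ast\E$ over a point of
$\D^\ast$, and let $e\in E$ be a lift of $1$. The restriction of $g^\ast\alpha$
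to $\D^\ast$ is the class of $(T-1)e$ in $V/NV$, which equals the class of $Ne$.
Since $g^\ast\alpha\in W_0H^1(C,g^\ast\V)$ by (H1), property (H4) gives
$Ne\in M_{-2}V+NV$. After subtracting an element of $V$ from $e$, we have
$Ne\in M_{-2}V$. Define
$$
M_kE=
\begin{cases}
M_kV & k<0,\\
M_kV\oplus\F e & k\ge0.
\end{cases}
$$
Then $NM_kE\subset M_{k-2}E$. This filtration restricts to $M_\bdot V$ on
$V=W_{-1}E$, so it induces the required filtration on $\Gr^W_mE$ for $m<0$. On
$\Gr^W_0E=\F$, where $N$ vanishes, its only jump is at $0$. It is therefore a
relative weight filtration.
\end{proof}

\section{Effacing Cohomology Classes}
\label{sec:efface}

\begin{definition}
Let $S$ be an additive functor from $\MHS(X)$ to abelian groups. An element of
$S(\V)$ is {\em effaceable} if it is killed by $S(\V)\to S(\E)$ for some
embedding $\V\hookrightarrow\E$ in $\MHS(X)$.
\end{definition}

The pushout of an embedding is an embedding. So every morphism $\V\to\V'$ takes
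effaceable elements to effaceable elements. The class of an extension
$0\to\V\to\E\to\F\to0$ dies in $H^1(X,\E)$. Proposition~\ref{prop:hodge}
therefore shows that Hodge classes in $H^1(X,\V)$ are effaceable when $\V$ has
negative weights.

\subsection{Ordinary cohomology}

If $A$ is a sub-MHS of $H^1(X,\V)$, its inclusion can be viewed as a Hodge class
$$
\iota_A\in\G\big(H^1(X,\V)\otimes A^\vee\big)=\G H^1(X,\V\otimes A^\vee).
$$

\begin{lemma}
\label{lem:twist}
If $\iota_A$ is effaceable, then some embedding of $\V$ kills all of $A$.
\end{lemma}

\begin{proof}
Suppose that the embedding $\V\otimes A^\vee\hookrightarrow\E$ kills $\iota_A$.
Then the embedding $\V\otimes A^\vee\otimes A\hookrightarrow\E\otimes A$ kills
$\iota_A\otimes a$ for all $a\in A$. Push it out along the contraction
$\V\otimes A^\vee\otimes A\to\V$, which takes $\iota_A\otimes a$ to $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efface}]
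By Lemma~\ref{lem:twist} with $A=H^1(X,\V)$, it is enough to show that, for
every $\V$ in $\MHS(X)$, every $\alpha\in\G H^1(X,\V)$ is effaceable. Set
$\V'=W_{-1}\V$ and $\V''=\V/\V'$. As $W_0$ is an exact functor on $\MHS$, the
sequence
$$
W_0H^0(X,\V'')\to W_0H^1(X,\V')\to W_0H^1(X,\V)\to W_0H^1(X,\V'')
$$
is exact. By (H2), its first term is pure of weight $0$ and its last term
vanishes. So the preimage $B\subset W_0H^1(X,\V')$ of $\F\alpha$ maps onto
$\F\alpha$ and is pure of weight $0$. Hence $\V'\otimes B^\vee$ has negative
weights, and $\iota_B$ is effaceable by Proposition~\ref{prop:hodge}. By
Lemma~\ref{lem:twist}, the elements of $B$ are effaceable. One of them maps to
$\alpha$, which is therefore effaceable too.
\end{proof}

\subsection{Deligne--Beilinson cohomology}

\begin{corollary}
\label{cor:efface}
Every element of $H^1_\cD(X,\V)$ is effaceable. If $X$ is an affine curve, then
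so is every element of $H^n_\cD(X,\V)$ for all $n\ge1$.
\end{corollary}

\begin{proof}
Let $\xi\in H^1_\cD(X,\V)$. After enlarging $\V$ by Theorem~\ref{thm:efface}, we
may assume that the image of $\xi$ in $H^1(X,\V)$ is zero. By (D1), $\xi$ is
then the class of an extension of MHS
$$
0\to A\to B\to\F\to0,\qquad A=H^0(X,\V).
$$
Regard $A\hookrightarrow B$ as an embedding of constant variations and push it
out along $A\to\V$. This gives an embedding $\V\hookrightarrow\E$ for which
$A\to H^0(X,\E)$ factors through $B$. Since $\xi$ dies in $\Ext^1_\MHS(\F,B)$,
it dies in $H^1_\cD(X,\E)$.

An affine curve has the homotopy type of a graph, so $H^j(X,\V)=0$ for $j\ge2$.
By (D1), $H^n_\cD(X,\V)$ then vanishes for $n\ge3$, and
$$
H^2_\cD(X,\V)=\Ext^1_\MHS\big(\F,H^1(X,\V)\big).
$$
This group is killed by the embedding of Theorem~\ref{thm:efface}.
\end{proof}

\section{The Comparison Homomorphism}
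\label{sec:comparison}

\subsection{Construction}

Let $a\in\Ext^n_{\MHS(X)}(\V',\V)$, where $n\ge1$, be the class of
\begin{equation}
\label{eqn:yoneda}
0\to\V\to\E^0\to\dots\to\E^{n-1}\to\V'\to0.
\end{equation}
Cut this sequence into $n$ short exact sequences and compose their connecting
maps to obtain
$$
\delta_a:H^\bdot_\cD(X,\V')\to H^{\bdot+n}_\cD(X,\V).
$$
By the naturality in (D2), this depends only on $a$. When $n=0$, let $\delta_a$
be the map induced by the morphism $a$. The Yoneda composite of two classes
satisfies $\delta_{a\circ b}=\delta_a\delta_b$. For $\V'=\F$, define
$$
\theta(a)=\delta_a(1)\in H^n_\cD(X,\V).
$$
The map $\theta$ is natural in $\V$, and hence additive, since addition on both
sides is induced by the sum map $\V\oplus\V\to\V$. It commutes with connecting
maps, because those of $\Ext^\bdot$ are given by Yoneda composition. In degree
$0$ it is the isomorphism (\ref{eqn:deg0}).

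\subsection{Products}

The product of $a\in\Ext^m_{\MHS(X)}(\F,\V_1)$ and
$b\in\Ext^n_{\MHS(X)}(\F,\V_2)$ is the composite
$a\cdot b=(a\otimes\V_2)\circ b$.\footnote{Splicing in the other order changes
the product by $(-1)^{mn}$. For that convention, multiply $\theta$ by
$(-1)^{k(k-1)/2}$ in degree $k$.} By (D3),
\begin{equation}
\label{eqn:product}
\theta(a\cdot b)=\delta_{a\otimes\V_2}\big(\theta(b)\big)
=\delta_{a\otimes\V_2}\big(1\cup\theta(b)\big)
=\delta_a(1)\cup\theta(b)=\theta(a)\cup\theta(b).
\end{equation}

\subsection{Dimension shifting}

Denote the degree $n$ part of $\theta$ by $\theta^n$.

\begin{lemma}
\label{lem:shift}
Let $n\ge1$. If $\theta^{n-1}$ is bijective for all $\V$, then $\theta^n$ is
injective for all $\V$, and its image contains every effaceable element of
$H^n_\cD(X,\V)$.
\end{lemma}

\begin{proof}
Let $S^\bdot$ be either $\Ext^\bdot_{\MHS(X)}(\F,-)$ or $H^\bdot_\cD(X,-)$. For
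each embedding $\V\hookrightarrow\E$, the connecting map is an isomorphism
$$
\operatorname{coker}\big(S^{n-1}(\E)\to S^{n-1}(\E/\V)\big)
\overset{\simeq}{\longrightarrow}\ker\big(S^n(\V)\to S^n(\E)\big).
$$
By hypothesis, $\theta^{n-1}$ identifies the two cokernels. So $\theta^n$
identifies the two kernels. In particular, its image contains all effaceable
elements, and it does not vanish on any non-zero effaceable element. Finally,
every Yoneda class of positive degree is effaceable, as the class of
(\ref{eqn:yoneda}) is killed by $\V\hookrightarrow\E^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\theta$ respects products by (\ref{eqn:product}), and $\theta^0$ is
bijective by (\ref{eqn:deg0}). Lemma~\ref{lem:shift} and
Corollary~\ref{cor:efface} show that $\theta^1$ is bijective. A second
application of the lemma shows that $\theta^2$ is injective. When $X$ is an
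affine curve, the same two results show, by induction on $n$, that every
$\theta^n$ is bijective.
\end{proof}

\end{document}
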